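\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\begin{center}
{\Large\bf Analyticity and optimal complex time estimates\\[2mm]
for semigroups with Poisson bounds}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S$ be a holomorphic semigroup on $L_2$ of a doubling metric measure space, whose
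kernel has Poisson bounds for positive time. We prove that the same bounds hold on every
smaller sector, for any integrable rate of decay. Hence $S$ is holomorphic on $L_1$, and
on the continuous functions if it is strongly continuous there, with the same angle as
on $L_2$. For self-adjoint semigroups whose kernel decays with exponent $n+\delta$ in
dimension $n$, we find the optimal kernel bounds and $L_p$-bounds on the whole right
half-plane, and we prove a H\"ormander multiplier theorem with critical order
$\frac{n}{2(\delta\wedge1)}$. Stable-like operators on $\R^n$ show that this order cannot
be lowered. For the Dirichlet-to-Neumann semigroup we obtain Poisson bounds with a
constant that is independent of the angle.
\end{abstract}

\section{Introduction}

If the kernel of a holomorphic semigroup on $L_2$ has Gaussian bounds for positive time,
then it has Gaussian bounds for complex time. Holomorphy on $L_1$ and many spectral
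multiplier theorems rest on this principle. The heat kernel of a non-local operator, such
as the Dirichlet-to-Neumann operator or the generator of a stable process, decays only like
a power of the distance. The usual proof of the principle then gives away part of the
power, and on a large sector what remains is not integrable. Ter Elst and Ouhabaz
\cite{EO3} met this difficulty when they showed that the Dirichlet-to-Neumann semigroup of
a $C^{1+\kappa}$-domain is holomorphic on the continuous functions with angle
$\frac\pi2$. They overcame it with estimates that are specific to that operator. We show
that the principle holds for all semigroups with Poisson bounds, and in the self-adjoint
case we determine the worst possible behaviour up to the imaginary axis.

We first fix the setting. Let $(X,\rho)$ be a metric space with a Borel regular measure
$\mu$. Let $V(x,r)$ be the measure of the open ball $B(x,r)$. We assume that
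$0<V(x,r)<\infty$ and that there are $c,n>0$ such that
\[
V(x,\lambda r)\le c\,\lambda^n\,V(x,r)\qquad(x\in X,\ r>0,\ \lambda\ge1).
\]
Let $Y\subset X$ be measurable. Functions on $Y$ are extended by zero.

A {\bf profile} is a summable sequence $(\omega_j)_{j\ge0}$ of positive numbers such that,
for some $b\ge1$,
\begin{equation}\label{eprofile}
\omega_j\le b\,\omega_{j+1}\quad\mbox{and}\quad \omega_{j+k}\le b\,(1+k)^2\,\omega_j
\qquad(j,k\ge0).
\end{equation}
Every non-zero summable sequence $\sigma\ge0$ is dominated by a profile, namely by
$\omega_j=\sum_i\sigma_i(1+|i-j|)^{-2}$. Set
\[
p_r(x,y)=\sum_{j=0}^\infty\omega_j\,\frac{\one_{B(x,2^jr)}(y)}{V(x,2^jr)} .
\]
Let $S$ be a $C_0$-semigroup on $L_2(Y)$ with generator $-A$. We say that $S$ has
{\bf Poisson bounds} of order $m>0$ if each $S_t$ has a kernel $K_t$ and there is a $c>0$
such that
\begin{equation}\label{epoisson}
|K_t(x,y)|\le c\,p_{t^{1/m}}(x,y)\qquad(t>0).
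\end{equation}
Kernel estimates are understood almost everywhere. On $\R^n$ this definition covers every
bound $|K_t(x,y)|\le t^{-n/m}g(t^{-1/m}|x-y|)$ with $g$ bounded and decreasing and
$g(|\cdot|)$ integrable. The main example is $\omega_j=2^{-j\delta}$ with $\delta>0$, for which
\begin{equation}\label{epower}
p_r(x,y)\asymp\frac1{V(x,r+\rho(x,y))}\Big(1+\frac{\rho(x,y)}r\Big)^{-\delta}.
\end{equation}
We then speak of Poisson bounds of {\bf type} $(m,\delta)$. If $V(x,r)\asymp r^n$, then
(\ref{epower}) is comparable to $r^{-n}(1+\rho(x,y)/r)^{-n-\delta}$. The classical Poisson
kernel has type $(1,1)$.

Write $\Sigma(\theta)=\{z\in\C\setminus\{0\}:|\arg z|<\theta\}$. Our first theorem says
that neither decay nor angle is lost.

\begin{thm}\label{tsector}
Let $S$ be a bounded holomorphic $C_0$-semigroup on $L_2(Y)$ with angle
$\theta_0\in(0,\frac\pi2]$ which has Poisson bounds {\rm(\ref{epoisson})}. Then for all
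$\theta\in(0,\theta_0)$ there is a $c>0$ such that $S_z$ has a kernel with
\[
|K_z(x,y)|\le c\,p_{|z|^{1/m}}(x,y)\qquad(z\in\Sigma(\theta)).
\]
The semigroup is a bounded holomorphic $C_0$-semigroup with angle $\theta_0$ on $L_p(Y)$
for all $p\in[1,\infty)$. The same is true on every closed subspace of $L_\infty(Y)$ on
which $(S_t)_{t>0}$ is a $C_0$-semigroup.
\end{thm}

For self-adjoint semigroups the behaviour near the imaginary axis is governed by the function
\[
\Phi(\tau)=\begin{cases}\tau^{1/\delta}&\mbox{if }\delta<1,\\
\tau\log(e\tau)&\mbox{if }\delta=1,\\ \tau&\mbox{if }\delta>1,\end{cases}
\qquad(\tau\ge1).
\]

\begin{thm}\label{thalf}
Let $A$ be positive and self-adjoint and suppose that $S$ has Poisson bounds of type
$(m,\delta)$. Then there is a $c>0$ with the following property. If $\RRe z>0$,
$\tau=|z|/\RRe z$, $r=(\RRe z)^{1/m}$ and $R=r\,\Phi(\tau)$, then
\begin{equation}\label{ehalf}
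|K_z(x,y)|\le c\,\Big(\frac{V(x,R)\,V(y,R)}{V(x,r)\,V(y,r)}\Big)^{1/2}p_R(x,y)
\end{equation}
and
\begin{equation}\label{ehalfp}
\|S_z\|_{p\to p}\le c\,\Phi(\tau)^{n|\frac1p-\frac12|}\qquad(p\in[1,\infty]).
\end{equation}
If $m=\delta=1$ and in addition there is a $c_0>0$ such that
\begin{equation}\label{ecomm}
\|[S_t,g]\|_{2\to2}\le c_0\,t\,\Lip(g)
\end{equation}
for all $t>0$ and all bounded Lipschitz functions $g$, then one may take $\Phi(\tau)=\tau$.
\end{thm}

Here $g$ also denotes the multiplication operator. If $V(x,r)\asymp r^n$, then
(\ref{ehalf}) reads
\[
|K_z(x,y)|\le c\,(\RRe z)^{-n/m}\Big(1+\frac{\rho(x,y)}R\Big)^{-n-\delta},
\]
and $R=|z|^{1/m}$ if $m=\delta<1$.

Let $C^s$ be the H\"older space of order $s>0$ on $\R$. Fix
$\varphi\in C_c^\infty(\frac12,2)$ with $\sum_{k\in\Z}\varphi(2^k\lambda)=1$ for all $\lambda>0$.

\begin{thm}\label{tmult}
Let $A$ be positive and self-adjoint and suppose that $S$ has Poisson bounds of type
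$(m,\delta)$. Let
\[
s>\frac n{2(\delta\wedge1)} .
\]
\begin{enumerate}
\item If $F\in C^s$ has compact support, then $\sup_{t>0}\|F(tA)\|_{p\to p}<\infty$ for all
$p\in[1,\infty]$.
\item If $F\colon[0,\infty)\to\C$ is bounded and
$\sup_{t>0}\|\varphi\,F(t\,\cdot)\|_{C^s}<\infty$, then $F(A)$ is of weak type $(1,1)$ and
bounded on $L_p(Y)$ for all $p\in(1,\infty)$.
\end{enumerate}
\end{thm}

So the classical order $\frac n2$ persists exactly down to the decay of the Poisson kernel.
Below that, the larger order is unavoidable, even for Markov semigroups on $\R^n$. Let
$\alpha\in(0,2)$. A {\bf stable-like operator} of index $\alpha$ is the self-adjoint operator
in $L_2(\R^n)$ associated with a form
\begin{equation}\label{estable}
\frac12\iint|f(x)-f(y)|^2J(x,y)\,dx\,dy,\qquad J(x,y)=J(y,x)\asymp|x-y|^{-n-\alpha},
\end{equation}
on $H^{\alpha/2}(\R^n)$. By a theorem of Chen and Kumagai \cite{CK} its heat kernel is
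comparable to $t^{-n/\alpha}(1+t^{-1/\alpha}|x-y|)^{-n-\alpha}$ for all $t>0$. Thus it has
Poisson bounds of type $(\alpha,\alpha)$.

\begin{thm}\label{tsharp}
Let $n\in\N$ and $\alpha\in(0,2)$, and define $\Phi$ with $\delta=\alpha$. There are a
stable-like operator $A$ of index $\alpha$ on $\R^n$, a $c>0$ and a sequence $(z_L)$ with
constant positive real part and $\tau_L=|z_L|/\RRe z_L\to\infty$ such that the following hold.
\begin{enumerate}
\item $|K_{z_L}(x,y)|\ge c$ on a set of positive measure on which $|x-y|\ge c\,\Phi(\tau_L)$.
\item $\|S_{z_L}\|_{p\to p}\ge c\,\Phi(\tau_L)^{n|\frac1p-\frac12|}$ for all $p\in[1,\infty]$.
\item If $p\in(1,\infty)$ and $0<s<\frac n{\alpha\wedge1}|\frac1p-\frac12|$, then there is an
$F\in C^s$ with compact support in $(0,\infty)$ such that $F(A)$ is not bounded on $L_p(\R^n)$.
\end{enumerate}
\end{thm}

Hence the radius in (\ref{ehalf}) and the growth in (\ref{ehalfp}) are optimal, including
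the logarithm, and the order in Theorem~\ref{tmult} cannot be lowered. We do not decide
what happens when $s$ equals the critical order.

If the bounds are Gaussian, then the extension to complex time is due to Davies \cite{Dav},
and holomorphy on $L_1$ to Ouhabaz \cite{Ouh} and Hieber \cite{Hie}. In that case
$L_p$-bounds on the half-plane were obtained by Carron--Coulhon--Ouhabaz \cite{CCO}, and the
multiplier theorem with $s>\frac n2$ by Duong--Ouhabaz--Sikora \cite{DOS}.

If the decay has exponent $n+\delta$ and $S$ is self-adjoint, then Duong--Robinson
\cite{DR}, Proposition~3.3, obtain the exponent $(1-\eps)(n+\delta)$ on
$\Sigma(\eps\frac\pi2)$. This is integrable only for $\eps<\frac\delta{n+\delta}$. For
fractional Schr\"odinger operators, complex time estimates were studied by Merz \cite{Mer},
with a Phragm\'en--Lindel\"of theorem, and by Zhao--Zheng \cite{ZZ}, who start from the kernel
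of the fractional Laplacian. Kriegler \cite{Kri} derives a multiplier theorem from Poisson
bounds, but he assumes them for complex time. Chen--Ouhabaz--Sikora--Yan \cite{COSY} allow
polynomial decay, provided $\delta$ is larger than a number which exceeds $\frac n2$.

For the Dirichlet-to-Neumann operator of a $C^\infty$-domain, bounds on the half-plane with
a large negative power of $\cos\arg z$ are proved in \cite{EO1}. For $C^{1+\kappa}$-domains,
\cite{EO3} gives bounds on each sector, with a constant that depends on the sector. By
Theorem~\ref{tsector} the latter follow from the bounds for positive time alone.
Theorem~\ref{thalf} removes the dependence on the sector; see Corollary~\ref{cdtn}.

Several ideas in the proofs come from elsewhere. To localise at a scale at which commutators
are small is the method of Sj\"ostrand's proof \cite{Sjo} of Wiener's lemma for matrices.
Inverses of matrices with polynomial decay were estimated by Jaffard \cite{Jaf},
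Gr\"ochenig--Klotz \cite{GK} and Shin--Sun \cite{SS}. The last paper is the closest to our
method, and the three regimes in $\Phi$ already appear there. Apart from the logarithm,
$\Phi$ is also the light cone of a free quantum particle with long range hopping \cite{Tra}.
Time independent Hamiltonians which attain this cone were found in \cite{Yua}, and these two
papers motivated Section~\ref{Ssharp}. We further use the transference argument of
Coifman--Weiss \cite{CW2} and the weak type argument of Duong--McIntosh \cite{DM}.

Section~\ref{Slocal} contains a commutator estimate for local $L_2$-averages. We apply it to
resolvents in Section~\ref{Ssector} and to the unitary group generated by $iS_t$ in
Section~\ref{Shalf}. Multipliers are treated in Section~\ref{Smult} and optimality in
Section~\ref{Ssharp}. Section~\ref{Sappl} contains applications.

\section{Local averages and commutators}\label{Slocal}

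From now on $c$ denotes a positive constant which may change from line to line. It does not
depend on times, radii, points or functions. Set
\[
M_rf(x)=\frac1{V(x,r)}\int_{B(x,r)}f\,d\mu,\qquad N_rf=(M_r|f|^2)^{1/2},\qquad
P_r=\sum_{j=0}^\infty\omega_j\,M_{2^jr}.
\]
So $P_r$ has kernel $p_r$. Inequalities between positive operators refer to their kernels.
We use the following standard fact \cite{AB}: if $P$ is a bounded positive integral operator
on $L_2$ and $T$ is a linear operator with $|Tf|\le P|f|$ for all $f$, then $T$ has a kernel
whose modulus is at most the kernel of $P$.

\begin{lemma}\label{lM}
Let $r,s>0$ and $f\in L_2(X)$.
\begin{enumerate}
\item If $r\le s$, then $M_r\le c\,(s/r)^nM_s$. The kernel of $M_r$ is comparable to its
transpose. Moreover, $\|M_r\|_{p\to p}\le c$ for all $p\in[1,\infty]$ and
$\|N_rf\|_2\le c\,\|f\|_2$.
\item $M_rM_s\le c\,M_{2(r\vee s)}$.
\item If $r\le s$, then $M_s|f|\le c\,M_{2s}N_rf$.
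\item $N_{4r}f\le c\,M_{8r}N_rf$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (a) follows from doubling. The kernel of $M_rM_s$ at $(x,y)$ is the integral of
$V(x,r)^{-1}V(w,s)^{-1}$ over $w\in B(x,r)\cap B(y,s)$. On this set $V(w,s)\asymp V(y,s)$,
and also $V(w,s)\asymp V(x,s)$ if $r\le s$. This gives (b). If $r\le s$ and $y\in B(x,s)$,
then $B(y,r)\subset B(x,2s)$. Hence $M_s\le c\,M_{2s}M_r$, and (c) follows since
$M_r|f|\le N_rf$. For (d), cover $B(x,4r)$ by a bounded number of balls $B_i$ with radius
$\frac r2$ and centre in $B(x,4r)$. If $y\in B_i$, then $B_i\subset B(y,r)$, so
$\|\one_{B_i}f\|_2\le c\,V(x,r)^{1/2}N_rf(y)$. Average over $y\in B_i$ and sum over $i$.
\end{proof}

\begin{lemma}\label{lP}
Let $r,s>0$.
\begin{enumerate}
\item If $r\le s$, then $P_r\le c\,(s/r)^nP_s$ and $P_s\le c\,(s/r)^{\log_2b}P_r$.
\item If $\rho(x,x')\le2r$ and $\rho(y,y')\le2r$, then $p_r(x,y)\le c\,p_r(x',y')$.
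\item Let $\sigma\in\ell_1$ with $0\le\sigma_j\le b\,\sigma_{j+1}$ and let
$Q=\sum_{j\ge0}\sigma_jM_{2^jr}$. Then $Q^2\le c\,\|\sigma\|_1\,Q$, with $c$ independent of
$\sigma$. In particular, $P_r^2\le c\,P_r$.
\item If $s\le r$, then $P_sP_r\le c\,(r/s)\,P_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{eprofile}) one has $P_{2r}\le b\,P_r$. Together with Lemma~\ref{lM}(a) this gives (a).
In (b), the $j$-th term of $p_r(x,y)$ is bounded by a multiple of the $(j+3)$-th term of
$p_r(x',y')$. Lemma~\ref{lM}(b) gives
$Q^2\le c\,\|\sigma\|_1\sum_j\sigma_jM_{2^{j+1}r}$, and (c) follows. In (d) we may assume that
$s=2^{-k}r$. Then
\[
P_sP_r\le c\,\|\omega\|_1\sum_{j\ge0}(\omega_j+\omega_{j+k})\,M_{2^{j+1}r}\le c\,(1+k)^2P_r .
\qedhere
\]
\end{proof}

Given $R>0$ and $x\in X$, let $\psi_x=(2-\rho(x,\cdot)/R)_+\wedge1$. This function equals $1$
on $B(x,R)$, vanishes outside $B(x,2R)$ and has Lipschitz constant at most $1/R$. By
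Lemma~\ref{lM}(d),
\begin{equation}\label{ecut}
N_Rf(x)\le V(x,R)^{-1/2}\|\psi_xf\|_2\le c\,P_RN_Rf(x).
\end{equation}
For all $L\in\N_0$ set
\[
\eps_L=\sum_{j\ge0}\omega_j\,(1\wedge2^{j-L}).
\]
Then $\eps_L\to0$ as $L\to\infty$, since $\omega$ is summable.

\begin{lemma}\label{lcomm}
Let $r>0$, $L\in\N_0$ and $R=2^Lr$. Let $T$ be an operator on $L_2(Y)$ with
\begin{equation}\label{eT}
|Tf|\le\sum_{j\in\Z}a_j\,M_{2^jr}|f|,
\end{equation}
where $a_j\ge0$, $\sum_{j<0}a_j\le c_0$ and $a_j\le c_0\,\omega_j$ for all $j\ge0$. Then the
following hold, with $c$ depending on $c_0$ but not on $L$.
\begin{enumerate}
\item $\|[T,\psi_x]\|_{2\to2}\le c\,\eps_L$ for all $x\in X$.
\item Suppose $\|[T,\psi_x]\|_{2\to2}\le\eta$ for all $x\in X$. Let
$Q=\sum_{j\ge0}(\omega_{L+j}+\eta\,\omega_j)M_{2^jR}$. Then
\[
V(x,R)^{-1/2}\|[T,\psi_x]u\|_2\le c\,QN_Ru(x)\qquad(u\in L_2(Y),\ x\in X).
\]
\end{enumerate}
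\end{lemma}
\begin{proof}
The kernel of $[T,\psi_x]$ is dominated by that of $\sum_ja_j(1\wedge2^{j-L})M_{2^jr}$. Since
$\omega_02^{-L}\le\eps_L$, this proves (a).

Write $u=u_1+u_2$ with $u_1=\one_{B(x,4R)}u$. By Lemma~\ref{lM}(d),
\[
V(x,R)^{-1/2}\|[T,\psi_x]u_1\|_2\le c\,\eta\,N_{4R}u(x)\le c\,\eta\,P_RN_Ru(x).
\]
Next, $[T,\psi_x]u_2=-\psi_xTu_2$. On $B(x,2R)$ only the terms with $j\ge L+2$ in (\ref{eT})
contribute to $Tu_2$. So on that ball
\[
|Tu_2|\le c\sum_{j\ge L+2}\omega_j\,M_{2^{j+1}r}|u|(x)
\le c\sum_{j\ge2}\omega_{L+j}\,M_{2^{j+2}R}N_Ru(x)\le c\,QN_Ru(x),
\]
by Lemma~\ref{lM}(c) and (\ref{eprofile}). This gives (b).
\end{proof}

\section{Poisson bounds on sectors}\label{Ssector}

Adopt the assumptions of Theorem~\ref{tsector} and fix
$0<\theta<\theta_1<\theta_2<\theta_0$. For all $\lambda\ne0$ with
$|\arg\lambda|\le\frac\pi2+\theta_2$ set
\[
T_\lambda=|\lambda|\,(|\lambda|+A)^{-1},\qquad U_\lambda=(|\lambda|+A)(\lambda+A)^{-1}.
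\]
The $U_\lambda$ are uniformly bounded on $L_2(Y)$. Moreover,
$U_\lambda^{-1}=I+(\frac\lambda{|\lambda|}-1)T_\lambda$ and
$T_\lambda U_\lambda=|\lambda|(\lambda+A)^{-1}$.

\begin{lemma}\label{lres}
There are $L\in\N$ and $c>0$ such that for all such $\lambda$ and all $f\in L_2(Y)$,
\[
N_R(U_\lambda f)\le c\,P_RN_Rf,\qquad\mbox{where }R=2^L|\lambda|^{-1/m}.
\]
\end{lemma}
\begin{proof}
Let $r=|\lambda|^{-1/m}$. One has $T_\lambda=\int_0^\infty e^{-s}S_{s/|\lambda|}\,ds$. Let
$\gamma_k$ be the integral of $e^{-s}$ over $(2^{(k-1)m},2^{km}]$. Then
$|T_\lambda f|\le c\sum_{k\in\Z}\gamma_kP_{2^kr}|f|$. This is (\ref{eT}) with
$a_j=c\sum_{k\le j}\gamma_k\,\omega_{j-k}$. Clearly $\sum_ja_j\le c$. If $j\ge0$, then
(\ref{eprofile}) gives
\[
a_j\le c\,\omega_j\Big(\sum_{k<0}\gamma_k(1+|k|)^2+\sum_{k\ge0}\gamma_k\,b^k\Big)\le c\,\omega_j .
\]
So Lemma~\ref{lcomm} applies to $T_\lambda$ with $\eta=c\,\eps_L$, uniformly in $\lambda$.

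Let $u=U_\lambda f$. Then
\[
\psi_xu=U_\lambda U_\lambda^{-1}\psi_xu
=U_\lambda\Big(\psi_xf+\big(\tfrac\lambda{|\lambda|}-1\big)[T_\lambda,\psi_x]u\Big).
\]
Take $L_2$-norms and use (\ref{ecut}). We obtain
\begin{equation}\label{eiter}
N_Ru\le c_1P_RN_Rf+c_1QN_Ru,
\end{equation}
with $c_1$ independent of $L$ and $\lambda$. The coefficients of $Q$ have sum at most
$c\,\eps_L$. By Lemma~\ref{lP}(c) we can therefore fix $L$ such that
$(c_1Q)^2\le\frac12c_1Q$. The function $QN_Ru$ is finite everywhere, since $N_Ru\in L_2$. So
iteration of (\ref{eiter}) gives $N_Ru\le c_1(I+2c_1Q)P_RN_Rf$. Finally $Q\le c\,P_R$ by
(\ref{eprofile}), because $L$ is now fixed.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tsector}]
Let $z\in\Sigma(\theta)$. Let $t$ be a small fixed multiple of $|z|$ such that $w=z-2t$
belongs to $\Sigma(\theta_1)$ and $|w|\ge\frac12|z|$. Set $r=t^{1/m}$. Let $\gamma$ be the
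boundary of $\{\lambda:|\arg\lambda|<\frac\pi2+\theta_2,\ |\lambda|>2^{Lm}/t\}$, oriented
upwards. Then
\begin{equation}\label{econtour}
S_z=\frac1{2\pi i}\int_\gamma e^{w\lambda}\,S_tT_\lambda\,U_\lambda S_t\,\frac{d\lambda}{|\lambda|}.
\end{equation}
Let $\lambda\in\gamma$ and let $R$ be as in Lemma~\ref{lres}. Then $R\le r$, so
$N_R(S_tf)\le c\,P_r|f|$ by Lemma~\ref{lP}(b). Lemmas~\ref{lres} and~\ref{lP}(d) give
\[
N_R(U_\lambda S_tf)\le c\,P_RP_r|f|\le c\,(t|\lambda|)^{1/m}P_r|f| .
\]
Since $t|\lambda|\ge1$, Lemmas~\ref{lP}(a) and~\ref{lM}(c) give, for all $g\in L_2(Y)$,
\[
|S_tT_\lambda g|\le\int_0^\infty e^{-s}\,|S_{t+s/|\lambda|}\,g|\,ds\le c\,P_r|g|\le c\,P_rN_Rg .
\]
Therefore $|S_tT_\lambda U_\lambda S_tf|\le c\,(t|\lambda|)^{1/m}P_r|f|$. On $\gamma$ one has
$|e^{w\lambda}|\le c\,e^{-c't|\lambda|}$ for some $c'>0$. So (\ref{econtour}) implies that
$|S_zf|\le c\,P_r|f|$. This is the kernel bound.

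It follows that $S$ is bounded on $\Sigma(\theta)$ in $\mathcal L(L_p)$ for all
$p\in[1,\infty]$. The function $z\mapsto(S_zf,g)$ is holomorphic for all
$f,g\in L_1\cap L_\infty$. Hence $S$ is holomorphic with values in $\mathcal L(L_p)$ if
$p<\infty$, by \cite{ABHN}, Proposition~A.3. The same applies to the adjoint semigroup, and
duality gives the case $p=\infty$.

Let $f$ be bounded with bounded support and let $z\to0$ in $\Sigma(\theta)$. Then $S_zf\to f$
in $L_2$, hence in $L_1$ of bounded sets. Also
\[
\int_{\rho(x,y)>1}p_r(x,y)\,d\mu(x)\le c\sum_{2^jr>1}\omega_j\to0\qquad(r\to0).
\]
So $S_zf\to f$ in $L_1$, and then in $L_p$ for all $p<\infty$. This proves strong continuity
on $L_p$. Finally let $E\subset L_\infty$ be a closed subspace on which $(S_t)_{t>0}$ is a
$C_0$-semigroup. The identity theorem in $L_\infty/E$ shows that $S_zE\subset E$. By
holomorphy $S_zf\to f$ for all $f\in\bigcup_{t>0}S_tE$, and this set is dense in $E$.
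\end{proof}

\section{Poisson bounds on the right half-plane}\label{Shalf}

In this section and the next, $A$ is positive and self-adjoint and $\omega_j=2^{-j\delta}$.
Write $\beta=\delta\wedge1$. For all $\eps>0$ there is a $c>0$ such that
\begin{equation}\label{ePhi}
\Phi(\tau\tau')\le\Phi(\tau)\,\Phi(\tau'),\qquad\Phi(\tau)\le c\,\tau^{1/\beta+\eps}
\qquad(\tau,\tau'\ge1).
\end{equation}
Fix $t>0$ and $\tau\ge1$. Let $L$ be the least integer with $2^L\ge\Phi(\tau)$ and set
\[
T=S_t,\qquad r=t^{1/m},\qquad R=2^Lr,\qquad h(x)=\Big(\frac{V(x,R)}{V(x,r)}\Big)^{1/2}.
\]
Then $1\le h\le c\,\Phi(\tau)^{n/2}$. The number $\eps_L$ is comparable to $2^{-L\delta}$,
$(L+1)2^{-L}$ or $2^{-L}$, according as $\delta<1$, $\delta=1$ or $\delta>1$. In each case
$2^{-L\delta}\le\eps_L\le c/\tau$. So Lemma~\ref{lcomm} gives
\begin{equation}\label{ekey}
V(x,R)^{-1/2}\|[T,\psi_x]u\|_2\le\frac c\tau\,P_RN_Ru(x).
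\end{equation}
If $m=\delta=1$ and (\ref{ecomm}) holds, then we may take $\eta=c_02^{-L}$ in
Lemma~\ref{lcomm}(b), and (\ref{ekey}) holds with $\Phi(\tau)=\tau$. Only (\ref{ePhi}) and
(\ref{ekey}) are used below, so both cases are treated together.

The next proposition replaces finite speed of propagation. It is essential for the optimal
exponents that only the supremum norm of $G$ occurs.

\begin{prop}\label{pband}
Let $G(\lambda)=\int_{-\tau}^\tau\gamma(s)\,e^{is\lambda}\,ds$ with $\gamma\in L_1(-\tau,\tau)$.
Then
\[
N_R(G(T)f)\le c\,\|G\|_{L_\infty(\R)}\,P_RN_Rf\qquad(f\in L_2(Y)).
\]
\end{prop}
\begin{proof}
Let $U_s=e^{isT}$. Then
\[
\psi_xU_sf=U_s\psi_xf-i\int_0^sU_{s-u}\,[T,\psi_x]\,U_uf\,du .
\]
Set $g_s=N_R(U_sf)$. Since $U$ is unitary, (\ref{ecut}) and (\ref{ekey}) give
\[
g_s\le c\,P_RN_Rf+\frac c\tau\int_0^sP_Rg_u\,du\qquad(s\ge0).
\]
We iterate this for $s\le2\tau$, using $P_R^k\le c^kP_R$. After $k$ steps the remainder at
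$x$ is at most $c^k(k!)^{-1}V(x,R)^{-1/2}\|f\|_2$, which tends to zero. Negative $s$ are
similar. Therefore
\begin{equation}\label{egroup}
N_R(U_sf)\le c\,P_RN_Rf\qquad(|s|\le2\tau).
\end{equation}

For $|u|\le\tau$ let $v_u=\int_{-\tau}^\tau\gamma(s)\,U_{s+u}f\,ds$. Then $G(T)f=U_{-u}v_u$,
so $N_R(G(T)f)\le c\,P_RN_Rv_u$ by (\ref{egroup}). Averaging over $u$ gives
\begin{equation}\label{etransf}
N_R(G(T)f)\le c\,P_R\bigg[\Big(\frac1{2\tau}\int_{-\tau}^\tau(N_Rv_u)^2\,du\Big)^{1/2}\bigg].
\end{equation}
Fix $x\in X$. Apply Plancherel's theorem in $L_2(\R;L_2(B(x,R)))$ to the function
$s\mapsto\one_{[-2\tau,2\tau]}(s)\,U_sf$. Together with (\ref{egroup}) this gives
\[
\int_{-\tau}^\tau(N_Rv_u(x))^2\,du\le\|G\|_\infty^2\int_{-2\tau}^{2\tau}(N_R(U_sf)(x))^2\,ds
\le c\,\tau\,\|G\|_\infty^2\,(P_RN_Rf(x))^2 .
\]
Insert this in (\ref{etransf}) and use $P_R^2\le c\,P_R$.
\end{proof}

The semigroup turns local averages into pointwise values.

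\begin{lemma}\label{lsmooth}
If $f\in L_2(Y)$, then
\[
|Tf|\le c\,h\,P_RN_Rf,\qquad N_R(Tf)\le c\,P_R(h|f|),\qquad N_R(Tf)\le c\,P_RN_Rf .
\]
\end{lemma}
\begin{proof}
If $j\le L$, then $M_{2^jr}|f|\le h\,N_Rf\le c\,h\,P_RN_Rf$. If $j>L$, then
$M_{2^jr}|f|\le c\,M_{2^{j+1}r}N_Rf$ and $\omega_j\le\omega_{j-L}$. Summing over $j$ gives the
first estimate.

By Minkowski's inequality the second estimate follows from
$N_R(p_r(\cdot,y))(x)\le c\,h(y)\,p_R(x,y)$. To prove this, let $k_j$ be the kernel of
$M_{2^jr}$. If $j\le L$, then $\|k_j(\cdot,y)\|_2\le c\,V(y,r)^{-1/2}$, and $k_j(\cdot,y)$
vanishes on $B(x,R)$ unless $\rho(x,y)<2R$. Hence
$N_R(k_j(\cdot,y))(x)\le c\,h(y)\,k_{L+1}(x,y)$. If $j>L$, then
$k_j(\cdot,y)\le c\,k_{j+1}(x,y)$ on $B(x,R)$. Again sum over $j$.

The third estimate follows from $\psi_xTf=T\psi_xf-[T,\psi_x]f$, (\ref{ecut}) and (\ref{ekey}).
\end{proof}

\begin{prop}\label{pW}
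Let $G$ be as in Proposition~\ref{pband} and let $W=T\,G(T)\,T$. Then
\begin{equation}\label{eW1}
|Wf|\le c\,\|G\|_\infty\,h\,P_R(h|f|)\qquad(f\in L_2(Y)).
\end{equation}
Let $a\ge0$, let $E$ be measurable, and suppose that $f\in L_1\cap L_2$ vanishes at all
points whose distance to $E$ is less than $a$. Then
\begin{equation}\label{eW2}
\|\one_EWf\|_1\le c\,\|G\|_\infty\,\Phi(\tau)^{n/2}\Big(1+\frac aR\Big)^{-\delta}\|f\|_1 .
\end{equation}
\end{prop}
\begin{proof}
Proposition~\ref{pband} and Lemmas~\ref{lsmooth} and~\ref{lP}(c) give (\ref{eW1}), and also
$N_R(Wf)\le c\,\|G\|_\infty P_R(h|f|)$. Let $E'$ be the open $R$-neighbourhood of $E$. By
Fubini's theorem,
\[
\|\one_EWf\|_1\le c\int_{E'}M_R|Wf|\,d\mu\le c\,\|G\|_\infty\int_{E'}P_R(h|f|)\,d\mu .
\]
Now use the bound on $h$ and
$\int_{\rho(x,y)\ge a-R}p_R(x,y)\,d\mu(x)\le c\,(1+a/R)^{-\delta}$.
\end{proof}

General functions are split in the usual way. Let $\chi$ be a Schwartz function whose Fourier
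transform is supported in $[-1,1]$ and equals $1$ near $0$. Set $\chi_u=u\,\chi(u\,\cdot)$.
If $G\in C^s$ has compact support, define $G_0=G*\chi_\tau$ and
$G_k=G*(\chi_{2^k\tau}-\chi_{2^{k-1}\tau})$ for $k\ge1$. Then $G=\sum_kG_k$ uniformly, and
Proposition~\ref{pW} applies to $G_k$ with $2^k\tau$ in place of $\tau$. Moreover,
\begin{equation}\label{eLP}
\|G_0\|_\infty\le c\,\|G\|_\infty,\qquad
\|G_k\|_\infty\le c\,(2^k\tau)^{-s}\,\|G\|_{C^s}\quad(k\ge1).
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thalf}]
Fix an integer $N>(n+\delta)/\beta$. Let $\tau=|z|/\RRe z$ and $t=\RRe z/(N+3)$. The radii $r$
and $R$ of this section are comparable to those in the theorem. Let
$G(\lambda)=\lambda^{z/t-2}$ for $\lambda>0$ and $G(\lambda)=0$ for $\lambda\le0$, multiplied
by a fixed test function which equals $1$ on $[0,1]$. Then $S_z=T\,G(T)\,T$,
$\|G\|_\infty\le c$ and $\|G\|_{C^N}\le c\,\tau^N$. So $\|G_k\|_\infty\le c\,2^{-kN}$ by
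(\ref{eLP}).

By (\ref{ePhi}) the radius which belongs to $2^k\tau$ lies between $R$ and $2\,\Phi(2^k)R$.
Passing to this radius increases $h$ by a factor of at most $c\,\Phi(2^k)^{n/2}$, and $P_R$ by
a factor of at most $c\,\Phi(2^k)^\delta$. Hence (\ref{eW1}) gives
\[
|S_zf|\le c\sum_{k\ge0}2^{-kN}\,\Phi(2^k)^{n+\delta}\,h\,P_R(h|f|)\le c\,h\,P_R(h|f|).
\]
This is (\ref{ehalf}). In the same way (\ref{eW2}) with $a=0$ gives
$\|S_z\|_{1\to1}\le c\,\Phi(\tau)^{n/2}$. Since $\|S_z\|_{2\to2}\le1$, interpolation and
duality give (\ref{ehalfp}).
\end{proof}

\section{Spectral multipliers}\label{Smult}

Let $s>\frac n{2\beta}$. Fix $\eps\in(0,\delta]$ with $(\frac n2+\eps)/\beta<s$.

\begin{lemma}\label{lmult}
Let $F\in C^s$ be supported in $[-2,2]$, let $t>0$, and let $a$, $E$ and $f$ be as in
Proposition~\ref{pW}. Then
\[
\|\one_EF(tA)f\|_1\le c\,\|F\|_{C^s}\,(1+a\,t^{-1/m})^{-\eps}\,\|f\|_1 .
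\]
\end{lemma}
\begin{proof}
Define $G(e^{-\lambda})=e^{2\lambda}F(\lambda)$ and $G=0$ on $(-\infty,0]$. Then
$\|G\|_{C^s}\le c\,\|F\|_{C^s}$ and $F(tA)=S_t\,G(S_t)\,S_t$. Split $G$ with $\tau=1$. The
radius $R_k$ which belongs to $G_k$ is at most $2\,\Phi(2^k)\,t^{1/m}$, so
\[
(1+a/R_k)^{-\delta}\le c\,\Phi(2^k)^\eps\,(1+a\,t^{-1/m})^{-\eps}.
\]
Now use (\ref{eW2}), (\ref{eLP}) and $\sum_k2^{-ks}\,\Phi(2^k)^{n/2+\eps}<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tmult}]
Statement (a) follows from Lemma~\ref{lmult} with $a=0$, after a dilation, by duality and
interpolation.

Let $F$ be as in (b) and let $u>0$. Then $F(A)(I-S_u)=\sum_{k\in\Z}F_k(2^kA)$ strongly on
$L_2$, where
\[
F_k(\lambda)=\varphi(\lambda)\,F(2^{-k}\lambda)\,(1-e^{-2^{-k}u\lambda}),\qquad
\|F_k\|_{C^s}\le c\,(1\wedge2^{-k}u).
\]
If $f\in L_2(Y)$ vanishes outside a ball $B$ with radius $u^{1/m}$, then Lemma~\ref{lmult} gives
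\begin{equation}\label{eHor}
\int_{X\setminus2B}|F(A)(I-S_u)f|\,d\mu
\le c\sum_{k\in\Z}\frac{1\wedge2^{-k}u}{(1+(2^{-k}u)^{1/m})^{\eps}}\,\|f\|_1\le c\,\|f\|_1 .
\end{equation}

The rest is the argument of \cite{DM}, which we include since our hypothesis on the kernel
is different. Let $f\in L_1\cap L_2$ and $\lambda>0$. Let $\mathcal M$ be the uncentred
maximal operator and $O=\{\mathcal Mf>\lambda\}$. Then $\mu(O)\le c\,\|f\|_1/\lambda$, so we
may assume that $O\ne X$. By the Whitney covering lemma \cite{CW1}, the set $O$ is a union of
balls $B_i$ with bounded overlap and $\int_{B_i}|f|\le c\,\lambda\,\mu(B_i)$. Write
$f=g+\sum_if_i$, where $g=\one_{X\setminus O}f$ and the $f_i$ are restrictions of $f$ to
disjoint subsets of the $B_i$. Then $\|g\|_2^2\le\lambda\,\|f\|_1$.

Let $r_i$ be the radius of $B_i$ and $u_i=r_i^m$. Lemma~\ref{lP}(b) gives
$|S_{u_i}f_i|\le c\,\lambda\,P_{r_i}\one_{B_i}$. So for all $0\le v\in L_2$,
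\[
\int v\sum_i|S_{u_i}f_i|\le c\,\lambda\sum_i\int_{B_i}P_{r_i}v
\le c\,\lambda\int_O\mathcal Mv\le c\,\lambda\,\mu(O)^{1/2}\,\|v\|_2 .
\]
Hence $\tilde g=g+\sum_iS_{u_i}f_i$ satisfies $\|\tilde g\|_2^2\le c\,\lambda\,\|f\|_1$.
Apply the $L_2$-bound of $F(A)$ to $\tilde g$, and apply (\ref{eHor}) to each
$(I-S_{u_i})f_i$. Since $\sum_i\mu(2B_i)\le c\,\|f\|_1/\lambda$, it follows that
$\mu(\{|F(A)f|>\lambda\})\le c\,\|f\|_1/\lambda$. Interpolation and duality complete the proof.
\end{proof}

In particular, the Riesz means $(I-tA)_+^\gamma$ are uniformly bounded on $L_1(Y)$ if
$\gamma>\frac n{2\beta}$. There is a similar statement for the unitary group.

\begin{cor}
Let $p\in[1,\infty]$ and $\gamma>\frac n\beta|\frac1p-\frac12|$. Then there is a $c>0$ such
that $\|(I+A)^{-\gamma}e^{itA}\|_{p\to p}\le c\,(1+|t|)^\gamma$ for all $t\in\R$.
\end{cor}
\begin{proof}
The operator is a constant multiple of $\int_0^\infty u^{\gamma-1}e^{-u}S_{u-it}\,du$. Use
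(\ref{ehalfp}) and (\ref{ePhi}).
\end{proof}

\section{Optimality}\label{Ssharp}

Fix $n\in\N$ and $\alpha\in(0,2)$. We first construct matrices with decay
$|i-j|^{-n-\alpha}$ whose unitary groups move a point mass as fast as Theorem~\ref{thalf}
allows. Then we embed them in a stable-like operator.

Let $I_k=\{0,\ldots,2^k-1\}^n$ and $\nu_k=2^{-kn}\one_{I_k}$ for all $k\ge0$. For all $k\ge1$ set
\[
Z_k=\sum_{l=0}^{k-1}2^{l(1-\alpha)},\qquad\Theta_k=\frac{2^k}{Z_k}.
\]
Then $\Theta_k$ is comparable to $2^{k\alpha}$, $2^k/k$ or $2^k$, according as $\alpha<1$,
$\alpha=1$ or $\alpha>1$. Hence
\begin{equation}\label{eTheta}
\sum_{k=1}^L\Theta_k\asymp\Theta_L,\qquad\Phi(\Theta_L)\asymp2^L .
\end{equation}
A {\bf flow} on a finite set is a real antisymmetric matrix $f$. Its divergence is
$(\divv f)_i=\sum_jf_{ij}$.

\begin{lemma}\label{lflow}
For all $k\ge1$ there is a flow $f^k$ on $I_k$ with $\divv f^k=\nu_k-\nu_{k-1}$ and
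\[
|f^k_{ij}|\le c\,\Theta_k\,2^{-kn}\,(1+|i-j|)^{-n-\alpha}.
\]
\end{lemma}
\begin{proof}
A function $g$ on $\{0,\ldots,N-1\}^n$ with sum zero is the divergence of a flow between
nearest neighbours which is bounded by $2N\|g\|_\infty$. Indeed, let $E_q$ be the average
over the first $q$ coordinates. Then $g=\sum_{q=1}^n(E_{q-1}g-E_qg)$. The $q$-th term has sum
zero on each line in direction $q$, and its partial sums along these lines define the flow.

Let $0\le l<k$. Divide $I_k$ into cubes with side $2^l$ and let $N=2^{k-l}$. The function
$\nu_k-\nu_{k-1}$ is constant on each cube, and its sum over a cube is at most $2^nN^{-n}$ in
modulus. These sums are the divergence of a flow between adjacent cubes which is bounded by
$c\,N^{1-n}$. Distribute the flow between two cubes equally over their $2^{2ln}$ pairs of
points. This gives a flow $f^{k,l}$ on $I_k$ with divergence $\nu_k-\nu_{k-1}$ and
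\[
|f^{k,l}_{ij}|\le c\,2^{k-l}\,2^{-kn}\,2^{-ln}\,\one_{\{|i-j|_\infty<2^{l+1}\}} .
\]
The convex combination $f^k=Z_k^{-1}\sum_{l<k}2^{l(1-\alpha)}f^{k,l}$ has the required properties.
\end{proof}

Let $L\ge1$. We denote by a star the reflection of $I_L$ in its centre. Thus $\nu_L^*=\nu_L$,
and $\nu_0^*$ is the point mass at the corner opposite to $0$. Set
\[
\lambda_L=\Big(\sum_{k=1}^L\Theta_k\Big)^{-1},\qquad s_L=\frac\pi{2\lambda_L}.
\]

\begin{lemma}\label{lmatrix}
Let $\nu\in\{\nu_L,\nu_0^*\}$. There is a real matrix $B$ on $I_L$ with
$|B_{ij}|\le c\,(1+|i-j|)^{-n-\alpha}$, where $c$ is independent of $L$, such that the
operator $H(u,v)=(B^Tv,Bu)$ on $\ell_2(I_L)\oplus\ell_2(I_L)$ satisfies
\[
\|e^{is_LH}(\nu_0,0)-i\,(0,\sqrt\nu)\|_2\le\tfrac12 .
\]
\end{lemma}
\begin{proof}
Define $\phi>0$ on $I_L$ by
\[
\phi^2=\frac{\lambda_L}{32}\sum_{k=1}^L\Theta_k\,(\nu_k+\nu_k^*).
\]
Then $\|\phi\|_2=\frac14$. Let $f=\sum_{k=1}^Lf^k$ if $\nu=\nu_L$, and
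$f=\sum_{k=1}^L(f^k-(f^k)^*)$ if $\nu=\nu_0^*$. In both cases $\divv f=\nu-\nu_0$. On
$I_k\times I_k$ one has $2^{-kn}=(\nu_k(i)\nu_k(j))^{1/2}$. So Lemma~\ref{lflow} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{ecap}
\lambda_L\,|f_{ij}|\le c\,\phi_i\,\phi_j\,(1+|i-j|)^{-n-\alpha}.
\end{equation}
Let $a=(\phi^2+\nu_0)^{1/2}$ and $w=(\phi^2+\nu)^{1/2}$, so that $\divv f=w^2-a^2$. Define
\[
B_{ij}=\frac{\lambda_L\,f_{ij}}{2\,w_i\,a_j}\quad(i\ne j),\qquad
B_{ii}=\frac{\lambda_L\,(a_i^2+w_i^2)}{2\,w_i\,a_i}.
\]
The bound off the diagonal follows from (\ref{ecap}). Since
$\lambda_L(\nu_0+\nu)\le c\,\phi^2$, the quotients $a_i/w_i$ and $w_i/a_i$ are at most
$c\,\lambda_L^{-1/2}$. So the diagonal is bounded too. Next,
\[
(Ba)_i=\frac{\lambda_L}{2w_i}\big((\divv f)_i+a_i^2+w_i^2\big)=\lambda_Lw_i,\qquad
(B^Tw)_j=\frac{\lambda_L}{2a_j}\big(a_j^2+w_j^2-(\divv f)_j\big)=\lambda_La_j .
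\]
Hence $e^{isH}(a,0)=(\cos(\lambda_Ls)\,a,\ i\sin(\lambda_Ls)\,w)$, which equals $i\,(0,w)$ at
$s=s_L$. Finally, $\|a-\nu_0\|_2\le\|\phi\|_2$ and $\|w-\sqrt\nu\|_2\le\|\phi\|_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{tsharp}]
\mbox{}\\
{\bf Step 1.} Place the operators of Lemma~\ref{lmatrix}, for all $L$ and both choices of
$\nu$, on pairwise disjoint translates of the cubes $I_L$. Their direct sum, extended by
zero, is a real symmetric matrix $H$ on $\Z^n\times\{+,-\}$ whose entries are bounded by
$c\,(1+|i-j|)^{-n-\alpha}$.

Let $\zeta$ be a real Schwartz function on $\R^n$ whose Fourier transform is supported in a
ball $B(0,\xi_0)$ and whose integer translates are orthonormal. A tensor product of Meyer
scaling functions will do. Fix $\xi>\xi_0+2$ and set
\[
e_{j,+}(x)=\sqrt2\,\cos(\xi x_1)\,\zeta(x-j),\qquad
e_{j,-}(x)=\sqrt2\,\sin(\xi x_1)\,\zeta(x-j).
\]
These functions are orthonormal, and their Fourier transforms are supported in a fixed
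compact set outside $\overline{B(0,2)}$. Let $E\colon\ell_2\to L_2(\R^n)$ be the isometry
which maps the standard basis to them, and let $\Pi=EE^*$. The map $E$ is bounded from
$\ell_p$ to $L_p$, uniformly for $p\in[1,\infty]$.

\smallskip\noindent
{\bf Step 2.} Let $A_0=(-\Delta)^{\alpha/2}$. The functions $e_{j,\pm}$ and $A_0e_{j,\pm}$
have integral zero and decay rapidly away from $j$, uniformly in $j$. Hence
\[
D=-A_0\Pi-(A_0\Pi)^*+\Pi A_0\Pi+EHE^*
\]
is bounded and has a real symmetric kernel with $|D(x,y)|\le c\,(1+|x-y|)^{-n-\alpha}$ and
$\int D(x,y)\,dy=0$. Moreover, $(A_0+D)E=EH$.

Let $g$ be the convolution of $(1+|\cdot|)^{-n-\alpha}$ with the square of a non-zero real even
Schwartz function whose Fourier transform is supported in $B(0,1)$. Then $g$ is even,
$g\asymp(1+|\cdot|)^{-n-\alpha}$ and $g*e_{j,\pm}=0$. Choose $\Lambda$ so large that
$\Lambda\,g(x-y)\ge|D(x,y)|$ and $\lambda_0:=\Lambda\int g>\|H\|_{2\to2}$. Define
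\[
Af=A_0f+Df+\lambda_0f-\Lambda\,g*f .
\]
This is the operator of the form (\ref{estable}) with
\[
J(x,y)=c_{n,\alpha}\,|x-y|^{-n-\alpha}+\Lambda\,g(x-y)-D(x,y)\asymp|x-y|^{-n-\alpha}.
\]
So $A$ is stable-like. Since $AE=E(H+\lambda_0)$, one has $F(A)E=E\,F(H+\lambda_0)$ for every
bounded Borel function $F$.

\smallskip\noindent
{\bf Step 3.} Fix $t_0>0$ with $\|e^{-t_0H}-I\|_{2\to2}\le\frac14$ and let $z_L=t_0-is_L$. Then
$\Phi(\tau_L)\asymp2^L$ by (\ref{eTheta}). Let $v$ and $v'$ be the translates of $(\nu_0,0)$
and $(0,\sqrt\nu)$ in one of the two blocks with index $L$. These are unit vectors, so
Lemma~\ref{lmatrix} gives
\begin{equation}\label{elower}
|(S_{z_L}Ev,Ev')|=e^{-t_0\lambda_0}\,|(e^{-t_0H}e^{is_LH}v,v')|\ge\tfrac14\,e^{-t_0\lambda_0}.
\end{equation}

Take $\nu=\nu_0^*$. Then $Ev$ and $Ev'$ decay rapidly away from two points at distance at
least $2^L-1$, and they are bounded in $L_1$. The kernels $K_{z_L}$ are uniformly bounded,
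since $\RRe z_L=t_0$. So the contribution of the region $|x-y|<2^{L-1}$ to (\ref{elower})
tends to zero. This proves (a), after discarding finitely many $L$.

Take $\nu=\nu_L$ and $p\in[1,2]$. Then $\|Ev\|_p\le c$ and
$\|Ev'\|_{p'}\le c\,2^{-Ln(\frac1p-\frac12)}$. So (\ref{elower}) implies (b). The case $p>2$
follows by duality.

For (c), let $\chi_0\in C_c^\infty(0,\infty)$ equal $1$ on the spectrum of $H+\lambda_0$ and let
$F_L(\lambda)=\chi_0(\lambda)\,e^{-z_L\lambda}$. Then $\|F_L\|_{C^s}\le c\,\tau_L^s$ and
$F_L(A)E=S_{z_L}E$. Hence $F_L(A)$ satisfies the lower bound in (b), and
$\|F_L(A)\|_{p\to p}/\|F_L\|_{C^s}\to\infty$. Now apply the closed graph theorem to
$F\mapsto F(A)$ on the space of all $F\in C^s$ which vanish outside the support of $\chi_0$.
\end{proof}

\section{The Dirichlet-to-Neumann semigroup and jump processes}\label{Sappl}

Let $\Omega\subset\R^d$, with $d\ge2$, be a bounded connected open set with
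$C^{1+\kappa}$-boundary $\Gamma$, where $\kappa\in(0,1)$. Let $(c_{kl})$ be a real symmetric
uniformly elliptic matrix with H\"older continuous entries, and let $q\in L_\infty(\Omega,\R)$.
Suppose that $0$ is not a Dirichlet eigenvalue of $-\sum\partial_l(c_{kl}\,\partial_k)+q$. Let
$\cn$ be the associated Dirichlet-to-Neumann operator in $L_2(\Gamma)$ and $\lambda_1$ its
lowest eigenvalue. We use three results of ter Elst and Ouhabaz. First, by \cite{EO2},
Theorem~1.1, the kernel of $e^{-t\cn}$ is bounded by
\begin{equation}\label{edtn}
c\,(1\wedge t)^{-(d-1)}\,e^{-\lambda_1t}\,\Big(1+\frac{|x-y|}t\Big)^{-d}\qquad(t>0).
\end{equation}
Secondly, by \cite{EO2}, Theorem~7.3, one has $\|[\cn,g]\|_{2\to2}\le c\,\Lip(g)$ for every
Lipschitz function $g$ on $\Gamma$. Thirdly, the semigroup restricts to a $C_0$-semigroup on
$C(\Gamma)$, by \cite{EO3}, Proposition~2.3.

\begin{cor}\label{cdtn}
There is a $c>0$ such that for all $z\in\C$ with $\RRe z>0$ the kernel of $e^{-z\cn}$ satisfies
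\[
|K_z(x,y)|\le c\,(1\wedge\RRe z)^{-(d-1)}\,e^{-\lambda_1\RRe z}\,\Big(1+\frac{|x-y|}{|z|}\Big)^{-d}.
\]
Moreover, the norm of $e^{-z\cn}$ on $C(\Gamma)$ and on $L_1(\Gamma)$ is at most
$c\,(|z|/\RRe z)^{(d-1)/2}\,e^{-\lambda_1\RRe z}$.
\end{cor}
\begin{proof}
Take $X=Y=\Gamma$ with the Euclidean metric and surface measure. Then
$V(x,r)\asymp(1\wedge r)^{d-1}$ and $n=d-1$. Since $\Gamma$ is bounded, for $\delta=1$ one has
$p_r(x,y)\asymp(1\wedge r)^{-(d-1)}(1+|x-y|/r)^{-d}$. So (\ref{edtn}) says that the semigroup
of $A=\cn-\lambda_1I$ has Poisson bounds of type $(1,1)$. Also
$[S_t,g]=-\int_0^tS_{t-s}\,[A,g]\,S_s\,ds$, which gives (\ref{ecomm}). Now apply
Theorem~\ref{thalf} with $R=|z|$. The space $C(\Gamma)$ is invariant by Theorem~\ref{tsector}.
\end{proof}

We make no claim that these estimates are optimal for the Dirichlet-to-Neumann operator itself.

The last corollary includes fractional Schr\"odinger operators and the fractional Laplacian on
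an arbitrary open set.

\begin{cor}
Let $Y\subset\R^n$ be open, $\alpha\in(0,2)$ and $0\le q\in L_{1,\rm loc}(Y)$. Add $\int q\,|f|^2$
to the form {\rm(\ref{estable})} and let $A$ be the operator in $L_2(Y)$ associated with its
closure on $C_c^\infty(Y)$. Then the conclusions of Theorems~\ref{tsector}, \ref{thalf}
and~\ref{tmult} hold with $m=\delta=\alpha$ and $\theta_0=\frac\pi2$. Moreover, for all
$k\in\N$ the kernel of $A^kS_t$ is bounded by
\[
c_k\,t^{-k-n/\alpha}\,\big(1+t^{-1/\alpha}|x-y|\big)^{-n-\alpha}\qquad(t>0).
\]
\end{cor}
\begin{proof}
By the Feynman--Kac formula the semigroup is dominated by the one with $Y=\R^n$ and $q=0$. So
it has Poisson bounds of type $(\alpha,\alpha)$ by \cite{CK}. The last estimate follows from
Theorem~\ref{tsector} and Cauchy's formula on the circle $|z-t|=\frac t2$.
\end{proof}

\end{document}
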